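# Sharp limit theorems and instance optimality for estimating a discrete monotone distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jankowski and Wellner proved a limit theorem in ℓ₂ for the maximum likelihood estimator (MLE) and the rearrangement estimator of a nonincreasing mass function. They deduced that the MLE asymptotically dominates the rearrangement and empirical estimators. We strengthen this in three ways.

1. We find the necessary and sufficient condition for the limit theorem for the MLE in every weighted ℓₖ space with 1 ≤ k ≤ 2.
2. We find the necessary and sufficient conditions for both estimators of the mixing distribution in every ℓₖ with 1 ≤ k ≤ ∞. This settles their conjecture: its "if" half is true and its "only if" half is false.
3. We determine the total variation risk of the MLE, up to universal constants, for every sample size and every monotone distribution. No estimator improves on it locally by more than a universal factor.

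## 1. Setting and previous results

Let $\mathcal M$ be the set of nonincreasing mass functions on $\{1,2,\dots\}$. (The paper [JW] indexes from 0.) Observe $n$ independent draws from $p\in\mathcal M$, with empirical mass function $\hat p$. Write $P,\hat P$ for the corresponding measures and $F,\hat F$ for the distribution functions.

The MLE $\hat p^G=\operatorname{gren}(\hat p)$ is the sequence of slopes of the least concave majorant $\hat F^G$ of $\hat F$. The rearrangement estimator $\hat p^R=\operatorname{rear}(\hat p)$ is $\hat p$ sorted in decreasing order.

Put $(Dv)_x=x(v_x-v_{x+1})$. Then $p$ is a mixture of the uniform laws on $\{1,\dots,x\}$, with mixing distribution $q=Dp$. For $\bullet\in\{G,R\}$ define
$$Y_n^\bullet=\sqrt n(\hat p^\bullet-p),\qquad Z_n^\bullet=DY_n^\bullet=\sqrt n(D\hat p^\bullet-q).$$

The *blocks* $B_i=\{a_i,\dots,b_i\}$ are the successive maximal intervals on which $p$ is constant and positive. Block $i$ has length $m_i$ and height $\theta_i$.

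Let $W_x\sim N(0,p_x)$ be independent, and put $S=\sum_xW_x$ and $Y=W-Sp$. Define $Y^\bullet$ and $W^\bullet$ by applying gren or rear to $Y$ and $W$ separately on each block. Thus $Y^\bullet=W^\bullet-Sp$. Put $Z^\bullet=DY^\bullet$.

**Limit theorems.** Jankowski and Wellner [JW] proved the following.

- $Y_n^\bullet\Rightarrow Y^\bullet$ in $\ell_2$ (Theorem 3.8). The limiting risk of the MLE is at most that of $\hat p^R$ and $\hat p$, and is strictly smaller if some $m_i\ge2$ (Section 4).
- Convergence also holds in $\ell_1$ if $\sum\sqrt{p_x}<\infty$. For the MLE, they show that this condition is necessary only when $p$ is strictly decreasing.
- $Z_n^\bullet\Rightarrow Z^\bullet$ when $p$ has finite support (Theorem 5.2).

For infinite support they conjectured (Remark 5.3) that $Z_n^G$ and $Z_n^R$ converge in $\ell_2$ if and only if $\sum x^2p_x<\infty$, and in $\ell_1$ if and only if $\sum x\sqrt{p_x}<\infty$.

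Later work extends the limit theorem to countable pre-ordered sets [AP] and to stacked estimators [P]. The $\ell_1$ rate in [P] still assumes $\sum\sqrt{p_x}<\infty$. I know of no earlier resolution of the conjecture.

**Finite samples.** Birgé [B89] bounded the $L_1$ risk of the continuous Grenander estimator from above by a bias–variance functional of the true density. The matching nonasymptotic lower bounds that I know are worst-case bounds over classes: [B87] for densities and [DR] for mass functions.

In isotonic regression, [SGP] gives exact risks for a constant signal with exchangeable noise. With Gaussian noise and squared error, [CGS] gives local minimax results up to logarithms for certain signals, and Shang [S] gives the order of the least squares risk at every signal.

## 2. New results

For $x\in B_i$ let $d_x=\min(x-a_i+1,\ b_i-x+1)$. For weights $w_x>0$, the space $\ell_k(w)$ has norm $\|v\|_{k,w}=(\sum w_x|v_x|^k)^{1/k}$.

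**Theorem A.** *Let $1\le k\le2$, let the weights be arbitrary, and put*
$$T=\sum_{x:\,p_x>0}w_x\,(p_x/d_x)^{k/2}.$$

1. *If $T<\infty$, then $Y_n^G\Rightarrow Y^G$ in $\ell_k(w)$. Moreover $E\|Y_n^G\|_{k,w}^k$ is at most $8T$ for every $n$, and converges to $E\|Y^G\|_{k,w}^k$.*
2. *If $T=\infty$, then $\|Y_n^G\|_{k,w}\to\infty$ in probability.*

*In particular, $Y_n^G$ converges weakly in $\ell_1$ if and only if $\sum_i\sqrt{P(B_i)}<\infty$.*

The theorem of [JW] for the MLE is the case $k=2$, $w\equiv1$, where $T\le1$.

For an example, take $P(B_i)=2^{-i}$ with rapidly increasing $m_i$. The MLE then has a $\sqrt n$ limit law in $\ell_1$. The estimators $\hat p$ and $\hat p^R$ have at most $n$ atoms, so their $\ell_1$ errors are at least $1-F(n)$, which can decay arbitrarily slowly.

For the mixing distribution, call a sequence of pairs $(\sigma_i,L_i)$ with $\sigma_i>0$ and $L_i\ge1$ *$k$-summable* if
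$$\sum_i\sigma_i^k\log^{k/2}(eL_i)<\infty\quad(k<\infty),$$
$$\sum_iL_ie^{-\varepsilon/\sigma_i^2}<\infty\ \text{ for all }\varepsilon>0\quad(k=\infty).$$
For $k=\infty$, convergence in $\ell_k$ means convergence in the closed subspace $c_0$, which contains every $Z_n^\bullet$.

**Theorem B.** *Let $1\le k\le\infty$ and $\sigma_i=b_i\sqrt{\theta_i}$.*

1. *$Z_n^G$ converges weakly in $\ell_k$ if and only if $(\sigma_i,1)$ is $k$-summable.*
2. *$Z_n^R$ converges weakly in $\ell_k$ if and only if $(\sigma_i,m_i)$ is $k$-summable.*

*The limits are $Z^G$ and $Z^R$. If $k<\infty$ and the relevant condition fails, then $\|Z_n^\bullet\|_k\to\infty$ in probability.*

**Corollary.**

1. *The conditions conjectured in [JW] are sufficient. They are necessary if the block lengths are bounded.*
2. *They are not necessary in general. There is a $p$ for which both processes converge in $\ell_1$ and $\ell_2$, although $\sum x^{1+\varepsilon}p_x=\infty$ for every $\varepsilon>0$.*
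3. *Convergence of $Z_n^R$ in $\ell_k$ implies that of $Z_n^G$, but not conversely.*
4. *If $Z_n^R$ converges in $\ell_1$, then $\|Z^G\|_1\le\|Z^R\|_1$ almost surely. The inequality is strict with positive probability if some $m_i\ge2$.*

The comparison in part 4 was studied in [JW] only by simulation.

The last theorem compares the MLE with all estimators, at each sample size. Put $\psi(s)=\min(s,\sqrt{s/n})$. Partition the support of $p$ into *cells* as follows. Starting from $u=1$, let $h\ge1$ be the least integer such that
$$p_u-p_{u+h}\ \ge\ \delta:=\tfrac12\min\Big(p_u,\sqrt{p_u/(nh)}\Big).\tag{1}$$
Take $I=\{u,\dots,u+h-1\}$ as a cell, and restart at $u+h$ if $p_{u+h}>0$. Define
$$\Psi_n(p)=\psi(1-p_1)+\sum_{\text{cells }I:\ P(I)\le1/2}\psi(P(I)).$$

**Theorem C.** *There are universal constants $c,C>0$ such that, for every $n\ge1$ and every $p\in\mathcal M$,*
$$c\,\Psi_n(p)\le E_p\|\hat p^G-p\|_1\le C\,\Psi_n(p).\tag{2}$$
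*Moreover, with $\mathcal B=\{p'\in\mathcal M:\|p'-p\|_1\le\Psi_n(p)\}$,*
$$c\,\Psi_n(p)\le\inf_{\tilde p}\sup_{p'\in\mathcal B}E_{p'}\|\tilde p-p'\|_1\le\sup_{p'\in\mathcal B}E_{p'}\|\hat p^G-p'\|_1\le C\,\Psi_n(p).\tag{3}$$
*The infimum is over all estimators, including those that know $p$.*

The upper bounds in Theorem C are discrete versions of Birgé's bound [B89], as is the $\sqrt n$ rate in the $\ell_1$ case of Theorem A. The new content of Theorem C is the two lower bounds, which hold at every pair $(n,p)$.

## 3. Preliminaries

Write $g=\hat p^G$. We use the min–max formula [RWD]:
$$\operatorname{gren}(v)_x=\min_{u\le x}\ \max_{z\ge x}\ \frac{v_u+\dots+v_z}{z-u+1}.\tag{4}$$
Both gren and rear preserve the total sum, and neither decreases any initial partial sum.

Let $U$ be the empirical distribution function of $n$ independent uniform variables on $[0,1]$. The next lemma uses the standard combination of (4) with martingale inequalities; compare [Z].

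**Lemma 1.** *Let $a\le x\le b$, $0<\theta\le1$ and $t>0$.*

*(i) If $p_a\le\theta$, then*
$$E(g_x-\theta)_+^2\le\frac{4\theta}{n(x-a+1)},\qquad \Pr(g_x>\theta+t)\le\exp\Big(-\frac{nt^2}{2\theta+2t/3}\Big).$$

*(ii) If $p_b\ge\theta$, then*
$$E(\theta-g_x)_+^2\le\frac{4\theta}{n(b-x+1)},\qquad \Pr(g_x<\theta-t)\le\exp\Big(-\frac{nt^2}{2\theta}\Big).$$

*Proof.* The process $M(s)=U(s)/s$ is a reverse martingale on $(0,1]$. It has mean 1 and variance at most $1/(ns)$. Also $M(s)\le1$ for $s\ge1$.

By (4), $g_x\le\max_{z\ge x}\hat P[a,z]/(z-a+1)$. Jointly in $z$, the variables $\hat P[a,z]$ have the law of $U(P[a,z])$. In case (i), $P[a,z]\le(z-a+1)\theta$. Hence $g_x$ is stochastically at most
$$\theta\sup_{s\ge(x-a+1)\theta}M(s).$$

Similarly $g_x\ge\min_{u\le x}\hat P[u,b]/(b-u+1)$. In case (ii), $g_x$ is therefore stochastically at least
$$\theta\inf_{(b-x+1)\theta\le s\le1}M(s).$$

Doob's $L_2$ inequality gives the moment bounds. For the tails, apply Doob's maximal inequality to $e^{\pm\lambda M}$ on $[\theta,1]$. This gives the usual Bernstein and Chernoff bounds for the binomial proportion $U(\theta)$. ∎

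We also use three standard facts.

**(F1) Finite-dimensional convergence.** The finite-dimensional laws of $Y_n^\bullet$ and $Z_n^\bullet$ converge to those of $Y^\bullet$ and $Z^\bullet$. This follows from [JW, Theorem 3.8].

**(F2) Truncation.** Let $V_n$ be random sequences whose finite-dimensional laws converge to those of $V$. Let $\|\cdot\|$ be the norm of $\ell_k(w)$ or of $c_0$. Suppose each $V_n$ lies in that space and
$$\lim_{K\to\infty}\limsup_n\Pr\big(\|(V_{n,x})_{x>K}\|>\varepsilon\big)=0\quad\text{for all }\varepsilon>0.$$
Then $V$ lies in the space almost surely, by the portmanteau theorem applied to finite sections, and $V_n\Rightarrow V$ [Bi, Theorem 3.2]. If instead $\|V\|=\infty$ almost surely, finite sections show that $\|V_n\|\to\infty$ in probability.

**(F3) Divergence.** Suppose $\Pr(A_j)\ge c>0$, $u_j\ge0$ and $\sum u_j=\infty$. Then $\sum u_j1_{A_j}=\infty$ with positive probability. To see this, apply the reverse Fatou lemma to
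$$\sum_{j\le K}u_j1_{A_j}\Big/\sum_{j\le K}u_j.$$
In both applications below, divergence is a tail event of $(W_x)$, so it has probability one.

## 4. Proof of Theorem A

Lemma 1 gives $E(Y_{n,x}^G)^2\le8p_x/d_x$ on the support, and $Y_{n,x}^G=0$ off it. Thus
$$E|Y_{n,x}^G|^k\le8(p_x/d_x)^{k/2}\quad\text{for all }n.$$
If $T<\infty$, this gives the stated bound, and (F2) gives weak convergence. The tail bounds of Lemma 1 make each $|Y_{n,x}^G|^k$ uniformly integrable in $n$. Dominated convergence in $x$ then gives convergence of the expectations.

Now suppose $T=\infty$, so the support is infinite. Let $\xi_1,\dots,\xi_m$ be independent standard normal variables, with $m\ge2d-1$. The events
$$\sum_{y=d}^{2d-1}\xi_y\ge3\sqrt d\qquad\text{and}\qquad\min_{u\le d}\sum_{y=u}^{d-1}\xi_y\ge-2\sqrt d$$
are independent. The first has a fixed positive probability. The second has probability at least $3/4$, by Kolmogorov's inequality. On their intersection, taking $z=2d-1$ in (4) gives $\operatorname{gren}(\xi)_d\ge1/(2\sqrt d)$.

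Reversing and negating the vector handles the right half of a block. Hence the events
$$A_x=\Big\{|W_x^G|\ge\tfrac12\sqrt{p_x/d_x}\Big\}$$
have probabilities bounded below. By (F3), $\sum w_x(p_x/d_x)^{k/2}1_{A_x}=\infty$ almost surely.

For $x\in B_i$ we have $d_xp_x\le P(B_i)\to0$. Therefore $|S|p_x=o(\sqrt{p_x/d_x})$ almost surely. Since $Y^G=W^G-Sp$, it follows that $\|Y^G\|_{k,w}=\infty$ almost surely. Now apply (F2).

The last assertion follows from $\sum_{x\in B_i}d_x^{-1/2}\asymp\sqrt{m_i}$. ∎

## 5. Proof of Theorem B

The finite-support case follows from (F1), so assume the support is infinite. Put $L_i=1$ for $G$ and $L_i=m_i$ for $R$.

### 5.1 A deterministic inequality

Rearrangement can move the errors of one long block into many other blocks. The next lemma shows that, after taking differences, each block's largest error needs to be counted only once. Write
$$\Lambda_v(s)=\sum_x\min(v_x,s).$$

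**Lemma 2.** *Let $v\ge0$ be finitely supported, let $v^*=\operatorname{rear}(v)$, and let $\tau>0$. Suppose $v_x\le4\max(p_x,\tau)$ for all $x$. Put*
$$e_i=1_{\{\theta_i>\tau\}}\max_{x\in B_i}|v_x-\theta_i|,\qquad f_j=\Big(p_{2^j}-\min_{y\le2^j}v_y\Big)_+\quad(j\ge0).$$
*Then, for $K\ge0$ and $1\le k\le\infty$,*
$$\big\|(D(v^*-p))_{x>K}\big\|_k\le\Lambda_v(4\tau)+\Lambda_p(4\tau)+16\big\|(b_ie_i)_{b_i>K/2}\big\|_k+8\big\|(2^jf_j)_{2^j>K/2}\big\|_k .$$
*The last term can be omitted if $v$ is nonincreasing.*

*Proof.* For $t>0$ let $N_v(t)=\#\{y:v_y>t\}$. For $x\ge1$, the set $\Gamma_x^v=\{t:N_v(t)=x\}$ is an interval with endpoints $v_{x+1}^*$ and $v_x^*$. Define $N_p$ and $\Gamma_x^p$ likewise, and put $\Omega=\{t:N_v(t)\ne N_p(t)\}$. With $|\cdot|$ denoting Lebesgue measure,
$$|(D(v^*-p))_x|\le x|\Gamma_x^v\cap\Omega|+x|\Gamma_x^p\cap\Omega|.\tag{5}$$
Summed over $x$, the levels $t\le4\tau$ contribute at most
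$$\int_0^{4\tau}(N_v+N_p)\,dt=\Lambda_v(4\tau)+\Lambda_p(4\tau).$$

It remains to treat $\Omega'=\Omega\cap(4\tau,\infty)$. Consider these intervals $J$, each with a weight $\beta(J)$:

- $J_i=[\theta_i-e_i,\theta_i+e_i]$, of weight $b_i$, whenever $\theta_i>\tau$;
- $J_j'=[p_{2^j}-f_j,\ p_{2^j}]$, of weight $2^j$, whenever $f_j>0$.

Each of them contains both a value of $p$ and a value of $v$.

*Claim: every $t\in\Omega'$ lies in one of these intervals whose weight is at least $N/2$, where $N=\max(N_v(t),N_p(t))$.*

Suppose first that $N=N_v(t)>N_p(t)$. Then some $y\ge N$ has $v_y>t\ge p_y$. Since $v_y>4\tau$, the hypothesis forces $p_y>\tau$. So $t\in J_i$ for the block containing $y$.

Suppose instead that $N=N_p(t)>N_v(t)$. Then some $y\le N$ has $v_y\le t<p_N\le p_y$. Choose $j$ with $2^j\le N<2^{j+1}$. If $y\ge2^j$, use $J_i$ for the block containing $y$. Otherwise $t\in J_j'$. If $v$ is nonincreasing we may take $y=N$, so the intervals $J_j'$ are not needed. This proves the claim.

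Let $(\Gamma_x)$ be either family $(\Gamma_x^v)$ or $(\Gamma_x^p)$. The interior of $\Gamma_x$ contains no value of the corresponding sequence. Any $J$ that meets this interior therefore contains an endpoint of $\Gamma_x$. By the claim, for $x>K$,
$$x|\Gamma_x\cap\Omega'|\le2x\sup_{\beta(J)\ge x/2}|\Gamma_x\cap J|\le4\sup_{\beta(J)>K/2}\beta(J)|\Gamma_x\cap J|.$$

The $\Gamma_x$ are disjoint, so $\sum_x|\Gamma_x\cap J|^k\le|J|^k$ for finite $k$. The $\ell_k$ norm of the left side over $x>K$ is thus at most
$$4\big\|(\beta(J)|J|)_{\beta(J)>K/2}\big\|_k.$$
For $k=\infty$ this is immediate. Add the two terms of (5), and use $|J_i|=2e_i$ and $|J_j'|=f_j$. ∎

### 5.2 Consequences of summability

**Lemma 3.**

*(a) For any $k$-summable sequence, $\sigma_i^2\log(eL_i)\to0$.*

*(b) Suppose $(\sigma_i,L_i)$ is $k$-summable and $\xi_{n,i}\ge0$ satisfy $\Pr(\xi_{n,i}>t)\le2L_ie^{-t^2/(4\sigma_i^2)}$ for all $t>0$. Then $\|(\xi_{n,i})_{i>K}\|_k\to0$ in probability as $K\to\infty$, uniformly in $n$.*

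*(c) If $(b_i\sqrt{\theta_i},m_i)$ is $k$-summable, then so is $(2^j\sqrt{p_{2^j}},\,2^j)$.*

*Proof.* (a) This is clear for finite $k$. For $k=\infty$ and any $\varepsilon>0$, eventually $L_ie^{-\varepsilon/\sigma_i^2}\le1/e$, that is, $\sigma_i^2\log(eL_i)\le\varepsilon$.

(b) For finite $k$, integrating the tail gives $E\xi_{n,i}^k\le C_k\sigma_i^k\log^{k/2}(eL_i)$. For $k=\infty$, use a union bound.

(c) For $j\ge1$, every block meeting $(2^{j-1},2^j]$ has $\theta_i\ge p_{2^j}$ and $b_i>2^{j-1}$. Either one such block has length at least $2^{(j-1)/2}$, or there are at least $2^{(j-1)/2}$ of them. In both cases their values of $\log^{k/2}(em_i)$ sum to at least $c_kj^{k/2}$. Hence, for finite $k$,
$$\sum_{j\ge1}2^{jk}(jp_{2^j})^{k/2}\le C_k\sum_i\theta_i^{k/2}\log^{k/2}(em_i)\sum_{j:\,2^j<2b_i}2^{jk}<\infty .$$

For $k=\infty$, sum over the individual points of each dyadic interval to get
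$$\sum_{j\ge1}2^{j-1}\exp\Big(-\frac{4\varepsilon}{4^jp_{2^j}}\Big)\le\sum_im_i\exp\Big(-\frac{\varepsilon}{b_i^2\theta_i}\Big)<\infty.\qquad∎$$

### 5.3 Sufficiency

Assume $(\sigma_i,L_i)$ is $k$-summable, and fix $A\ge3$. We apply Lemma 2 with
$$v=g,\quad\tau=A/n\quad\text{for }G;\qquad v=\hat p,\quad\tau=A\log n/n\quad\text{for }R.$$
Let $\mathcal E$ be the event that $v_x\le4\max(p_x,\tau)$ for all $x$.

**Step 1: $\mathcal E$ is likely.** For $G$, let $y_l$ be the first $x$ with $p_x\le2^l\tau$, for $l\ge0$. Lemma 1(i) gives
$$\Pr(g_{y_l}>2^{l+1}\tau)\le e^{-3A2^l/8}.$$
(The probability is zero if $2^l\tau>1$.) Suppose none of these events occurs. Given $x$, take the least $l$ with $p_x\le2^l\tau$. Then $g_x\le g_{y_l}\le4\max(p_x,\tau)$. Thus $\Pr(\mathcal E^c)\le\sum_le^{-3A2^l/8}$.

For $R$, there are at most $1/\tau$ points with $p_x>\tau$; treat each as a singleton. Split the remaining integers greedily into at most $2/\tau+1$ intervals of mass at most $\tau$. For each of these sets $Q$, Bernstein's inequality gives
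$$\Pr\big(\hat P(Q)>2\max(P(Q),\tau)\big)\le e^{-3n\tau/8}.$$
Thus $\Pr(\mathcal E^c)\le(3/\tau+1)n^{-3A/8}\to0$.

In both cases, $\lim_{A\to\infty}\limsup_n\Pr(\mathcal E^c)=0$.

**Step 2: the low levels are negligible.** For every integer $z\ge0$,
$$\Lambda_v(4\tau)\le4\tau z+\sum_{x>z}\hat p_x.$$
Taking $z=N_p(4\tau)$ gives $E\Lambda_v(4\tau)\le\Lambda_p(4\tau)$.

By Lemma 3(a) and (c), $p_x=o(x^{-2})$ for $G$, and $p_x=o(1/(x^2\log x))$ for $R$. So $1-F(z)$ is $o(1/z)$ and $o(1/(z\log z))$, respectively. Taking $z=\lfloor\varepsilon/(\tau\sqrt n)\rfloor$ gives, in both cases,
$$\sqrt n\,\Lambda_p(4\tau)\le\sqrt n\,\big(4\tau z+1-F(z)\big)\le4\varepsilon+o(1).$$
Since $\varepsilon$ is arbitrary, $\sqrt n(\Lambda_v(4\tau)+\Lambda_p(4\tau))\to0$ in probability.

**Step 3: the other terms have Gaussian tails.** On $\mathcal E$ we have $e_i\le3\theta_i$. For $s\le3\theta_i$, the Bernstein denominator $2\theta_i+2s/3$ is at most $4\theta_i$.

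For $G$, use Lemma 1 together with $e_i\le\max(g_{a_i}-\theta_i,\ \theta_i-g_{b_i})$. For $R$, use a union bound over $B_i$. In both cases, for all $t>0$,
$$\Pr\big(\sqrt n\,b_ie_i1_{\mathcal E}>t\big)\le2L_ie^{-t^2/(4\sigma_i^2)}.$$

The terms $f_j$ occur only for $R$. For $y\le2^j$, the count $n\hat p_y$ stochastically dominates $\operatorname{Bin}(n,p_{2^j})$. Hence
$$\Pr\big(\sqrt n\,2^jf_j>t\big)\le2^j\exp\Big(-\frac{t^2}{2\cdot4^jp_{2^j}}\Big).$$

Lemma 2 and Lemma 3(b),(c) now give
$$\lim_{K\to\infty}\limsup_n\Pr\big(\|(Z_{n,x}^\bullet)_{x>K}\|_k>\varepsilon\big)\le\limsup_n\Pr(\mathcal E^c).$$
Let $A\to\infty$ and apply (F2).

### 5.4 Necessity

We have $Z^\bullet=DW^\bullet-Sq$ with $q\in\ell_1$, so it suffices to study $DW^\bullet$. Put
$$\zeta_i=-W_{b_i}/\sqrt{\theta_i}\quad\text{for }G,\qquad \zeta_i=\max_{x\in B_i}(-W_x)/\sqrt{\theta_i}\quad\text{for }R.$$
In each case $\zeta_i$ is a maximum of $L_i$ independent standard normal variables. Also $W_{b_i}^\bullet\le-\sqrt{\theta_i}\,\zeta_i$ and $W_{b_i+1}^\bullet\ge W_{b_i+1}$.

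For $t_i\ge0$ let $A_i=\{\zeta_i>t_i,\ W_{b_i+1}\ge0\}$. Since $\Pr(N(0,1)>t)\ge ce^{-t^2}$ for $t\ge0$,
$$\Pr(A_i)\ge c'\min(1,L_ie^{-t_i^2}),\qquad\text{and}\qquad|(DW^\bullet)_{b_i}|\ge\sigma_it_i\ \text{ on }A_i.$$

Suppose $k<\infty$ and summability fails. Take $t_i^2=\log(eL_i)$. By (F3), $\|Z^\bullet\|_k=\infty$ almost surely, and (F2) applies.

Suppose $k=\infty$ and the series diverges for some $\varepsilon$. Take $t_i=\sqrt\varepsilon/\sigma_i$, so that $\sum\Pr(A_i)=\infty$. The $A_i$ are independent along even $i$, and also along odd $i$. By Borel–Cantelli, $Z^\bullet\notin c_0$ almost surely. By (F1), there can be no weak limit in $c_0$. ∎

### 5.5 Proof of the Corollary

Since $\sum_{x\in B_i}x^k\asymp m_ib_i^k$, the conjectured condition for $k=1,2$ is $\sum_im_i\sigma_i^k<\infty$. Part 1 follows.

Next take $B_i=\{2^{i-1},\dots,2^i-1\}$ and $\theta_i\propto4^{-i}i^{-2\alpha}$, with $\alpha>0$. Then $\sigma_i\asymp i^{-\alpha}$ and $\log(em_i)\asymp i$. By Theorem B:

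- $Z_n^G$ converges in $\ell_k$ exactly when $\alpha>1/k$;
- $Z_n^R$ converges in $\ell_k$ exactly when $\alpha>1/k+1/2$.

Every moment of $p$ of order greater than one is infinite. Taking $\alpha=2$ proves part 2. The implication in part 3 is immediate from Theorem B, and $\alpha=1/k+1/2$ disproves its converse.

For part 4, both limits have coordinate sum zero, because they are weak limits in $\ell_1$ of such sequences. Also $Z_x^\bullet\ge0$ unless $x$ is some $b_i$. Hence
$$\|Z^\bullet\|_1=2\sum_ib_i\,(Y_{b_i+1}^\bullet-Y_{b_i}^\bullet)_+ .$$
On each block, the values of $Y^G$ lie between the minimum and maximum of $Y$. So each term for $G$ is at most the corresponding term for $R$.

If $m_i\ge2$, the $i$th inequality is strict whenever $Y_{a_i}<Y_x$ for all $a_i<x\le b_i+1$. Given the other coordinates of $W$, this holds when $W_{a_i}$ is sufficiently negative. It therefore has positive probability. ∎

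## 6. Proof of Theorem C

Write $\rho=E_p\|g-p\|_1$, $\gamma=\psi(1-p_1)$ and $\Psi_n(p)=\gamma+\Psi'$. The function $\psi$ is increasing and concave, with $\psi(0)=0$.

For a cell $I$ with parameters $u,h,\delta$, minimality of $h$ in (1) gives
$$0\le p_u-p_x\le\min(2\delta,\ p_u/2)\quad(x\in I).\tag{6}$$
Thus $P(I)\le hp_u\le2P(I)$. Since $h\delta=\psi(hp_u)/2$,
$$\tfrac12\psi(P(I))\le h\delta\le\psi(P(I)).\tag{7}$$

Let $z_0$ be the first integer with $F(z_0)\ge1/4$, and put $\pi=1-F(z_0)$. Either $z_0=1$ or $F(z_0)<1/2$. Hence
$$(1-p_1)/2\le\pi\le1-p_1.\tag{8}$$

### 6.1 Upper bounds

We have $\rho=2\sum_xE(p_x-g_x)_+$. On a cell with right endpoint $b$, Lemma 1(ii) with $\theta=p_b$ and (6) give
$$E(p_x-g_x)_+\le\min\Big(p_u,\ 2\delta+2\sqrt{\frac{p_u}{n(b-x+1)}}\Big).$$
The sum over the cell is at most $5\psi(hp_u)\le10\psi(P(I))$.

At most one cell has mass above $1/2$. If $p_1\le3/4$, its contribution is at most $10/\sqrt n\le40\gamma$. If $p_1>3/4$, that cell is $\{1\}$, and
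$$E(p_1-g_1)_+\le E(p_1-\hat p_1)_+\le\gamma.$$
Thus $\rho\le80\Psi_n(p)$.

By (4), gren preserves order. It also preserves sums, so the Crandall–Tartar argument shows that it is an $\ell_1$ contraction:
$$\|\operatorname{gren}v-\operatorname{gren}v'\|_1\le\sum_x\big(\operatorname{gren}(v\vee v')-\operatorname{gren}(v\wedge v')\big)_x=\|v-v'\|_1 .$$
Couple each draw from $p$ maximally with a draw from $p'$. Then $E\|\hat p-\hat p'\|_1\le\|p-p'\|_1$, so
$$E_{p'}\|\hat p^G-p'\|_1\le\rho+2\|p-p'\|_1.$$
This proves the upper bound in (3).

### 6.2 The lower bound for the MLE

We find many points where $\hat F^G$ is close to $\hat F$. Between such points, the MLE inherits the sampling error of $\hat p$.

**Lemma 4.** *If $z$ is the right endpoint of a cell $I$, then*
$$E\big(\hat F^G(z)-\hat F(z)\big)\le C_1\max\big(1/n,\ \sqrt{P(I)/n}\big),$$
*with $C_1$ universal.*

*Proof.* We first show that, for $0<\eta\le1$,
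$$E\sup_{0\le s\le1}\big(|U(s)-s|-\eta s\big)\le\frac C{n\eta}.\tag{9}$$
Put $V(s)=\sup_{r\le\min(s,1)}|U(r)-r|$. Apply Doob's inequality to the martingale $(U(r)-r)/(1-r)$ for $r\le1/2$, and use reflection for $r\ge1/2$. This gives $EV(s)^4\le C(s/n)^2$ for $s\ge1/n$.

Split the range of $s$ at the points $2^js_0$, where $s_0=1/(n\eta^2)$. Since $(V-a)_+\le V^4/a^3$, the left side of (9) is at most
$$EV(s_0)+\sum_{j\ge1}\frac{EV(2^js_0)^4}{(\eta2^{j-1}s_0)^3}\le\frac C{n\eta}.$$

Now take $\eta=\delta/(2p_u)$ and $t=(1-\eta)p_u$. By (1), (6) and monotonicity:

- $p_y-t\le-\eta p_y$ for $y>z$;
- $t-p_y\le2\delta-\eta p_y$ for $y\in I$;
- $t-p_y\le-\eta p_y$ for $y<u$.

Summing these gives, for every integer $x\ge0$,
$$F(x)-F(z)-t(x-z)\le2h\delta-\eta|F(x)-F(z)|.$$
The least concave majorant lies below every affine majorant, so
$$\hat F^G(z)-\hat F(z)\le\sup_x\big[\hat F(x)-\hat F(z)-t(x-z)\big].$$
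On either side of $z$, the process $|\hat F(x)-\hat F(z)|$ has the law of $U(|F(x)-F(z)|)$. By (9), the expectation is at most $2h\delta+2C/(n\eta)$. Finally, use (7), the bound $hp_u\le 2P(I)$, and
$$\frac1{n\eta}=4\max\big(1/n,\sqrt{hp_u/n}\big).\qquad∎$$

We also need the binomial bound
$$E|\hat P(Q)-P(Q)|\ge\tfrac12\psi\big(P(Q)(1-P(Q))\big).\tag{10}$$
Indeed, a centered binomial variable $X$ of variance $\nu$ has $EX^4\le3\nu^2+\nu$. Hölder's inequality then gives
$$E|X|\ge\nu^{3/2}(EX^4)^{-1/2}\ge\tfrac12\min(\nu,\sqrt\nu).$$

Since $\hat F^G\ge\hat F$, we have $\|g-p\|_1\ge2(\hat F(z_0)-F(z_0))_+$. By (8) and (10),
$$\rho\ge\gamma/16.\tag{11}$$

Discard the first cell. Merge the remaining cells, in order, into groups $H_1,\dots,H_N$, closing a group as soon as its mass reaches $1/n$. The cells left over have total mass at most $\min(1/n,1-p_1)\le\gamma$. Put
$$s_j=\sqrt{P(H_j)/n},\qquad\Sigma=\sum_js_j.$$
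Then $1/n\le s_j\le\gamma$.

The cells of $H_j$ contribute at most $1/n+s_j\le2s_j$ to $\Psi'$. The first cell contributes at most $\gamma$: it is counted only if its mass is at most $1/2$, and then $1/2\le1-p_1$. Therefore
$$\Psi'\le2\Sigma+2\gamma.\tag{12}$$

Split the groups into consecutive runs of $K$, where $K$ will be a universal integer. In each complete run, choose a group with the smallest $s_j$ and mark its right endpoint. By Lemma 4, the expected values of $\hat F^G-\hat F$ at the marks sum to at most $C_1\Sigma/K$. If $Q$ ranges over the intervals between consecutive marks, it follows that
$$\rho\ge\sum_QE|\hat P(Q)-P(Q)|-2C_1\Sigma/K.$$

Each $Q$ is a union of at most $2K$ groups. Together the $Q$ cover all but at most $3K$ groups, and at most one $Q$ has mass above $1/2$. For every other $Q$, (10) and Cauchy–Schwarz give
$$E|\hat P(Q)-P(Q)|\ge\tfrac14\sqrt{P(Q)/n}\ge\frac1{4\sqrt{2K}}\sum_{H_j\subset Q}s_j.$$
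Consequently
$$\rho\ge\frac{\Sigma-5K\gamma}{4\sqrt{2K}}-\frac{2C_1\Sigma}K.$$
For a sufficiently large universal $K$, this yields $\Sigma\le C(\rho+\gamma)$. With (11) and (12), it proves the lower bound in (2).

### 6.3 The lower bound for all estimators

We use the methods of Le Cam and Assouad. Suppose $f',f''$ are nonincreasing sequences satisfying
$$|f'-p|\le p/8,\qquad|f''-p|\le p/8,\qquad\big\|\sqrt{f'}-\sqrt{f''}\big\|_2^2\le\frac1{64n}.\tag{13}$$
Let $p',p''\in\mathcal M$ be their normalizations. Then $\|p'-p\|_1\le2\|f'-p\|_1$, and likewise for $p''$. Also
$$\big\|\sqrt{p'}-\sqrt{p''}\big\|_2^2\le\frac{4\|\sqrt{f'}-\sqrt{f''}\|_2^2}{\|f'\|_1}\le\frac1{8n}.$$
So the two sample laws are within total variation distance $1/2$. For every estimator $\tilde p$ and every set $Q$, it follows that
$$E_{p'}\sum_{x\in Q}|\tilde p_x-p_x'|+E_{p''}\sum_{x\in Q}|\tilde p_x-p_x''|\ge\tfrac12|P'(Q)-P''(Q)|.\tag{14}$$

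**The term $\gamma$.** Assume $\pi>0$, since otherwise $\gamma=0$. Put $\kappa=\psi(\pi)/(8\pi)$. Take $f''=p$, and let $f'$ equal $p$ on $[1,z_0]$ and $(1-\kappa)p$ beyond it.

Then (13) holds, because $\kappa\le1/8$ and $\kappa^2\pi\le1/(64n)$. Also $\|p'-p\|_1\le\gamma/4$, so $p'\in\mathcal B$. By (8),
$$P'[1,z_0]-P[1,z_0]\ge\kappa\pi/4\ge\gamma/64.$$
Thus (14) bounds the minimax risk below by $\gamma/256$.

**The term $\Psi'$.** Fix a finite family $\mathcal J$ of cells, each of mass at most $1/2$. On each $I\in\mathcal J$ put
$$p_x^+=\min(p_x+\delta,\ p_u),\qquad p_x^-=\max(p_x-\delta,\ p_{u+h}).$$
By (1), $\delta\le p_x^+-p_x^-\le2\delta$ throughout $I$.

For $\omega\in\{+,-\}^{\mathcal J}$, let $f^\omega=\frac78p+\frac18p^{\omega_I}$ on each $I\in\mathcal J$, and $f^\omega=p$ elsewhere. On every cell, $f^\omega$ is nonincreasing with values in $[p_{u+h},p_u]$. Hence it is nonincreasing everywhere.

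By (6), $|f^\omega-p|\le\delta/8\le p/8$ on each cell. By (7), the normalization $p^\omega$ satisfies $\|p^\omega-p\|_1\le\Psi'/4$, so it lies in $\mathcal B$.

Let $\omega,\omega'$ differ only at $I$. Both sequences are at least $p_u/4$ on $I$, so
$$\big\|\sqrt{f^\omega}-\sqrt{f^{\omega'}}\big\|_2^2\le\frac{h(\delta/4)^2}{p_u}\le\frac1{64n}.$$
Thus (13) holds for this pair.

Let $\mu_+$ and $\mu_-$ be their unnormalized masses on $I$, and let $\mu_0$ be their common mass outside $I$. Then $\mu_+-\mu_-\ge h\delta/8$ and $\mu_0\ge1/4$. Both total masses are at most 2. Hence
$$|P^\omega(I)-P^{\omega'}(I)|=\frac{\mu_0(\mu_+-\mu_-)}{(\mu_0+\mu_+)(\mu_0+\mu_-)}\ge\frac{h\delta}{128}.$$

Apply (14) with $Q=I$, average over $\omega$, and sum over $I\in\mathcal J$. Every estimator has average risk at least $\sum_{I\in\mathcal J}h_I\delta_I/512$. Taking the supremum over $\mathcal J$ and using (7), the minimax risk is at least $\Psi'/1024$.

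Together with the bound for $\gamma$, this proves the lower bound in (3). ∎
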